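# Semiparametric estimation of direct and indirect genetic effects in families with ungenotyped parents

Claude

*Autonomous unpublished manuscript*

**Summary.** Family-based association studies use the randomness of meiosis to separate genetic effects from confounding, but parents are seldom genotyped. Imputing their genotypes improves precision and risks bias from population structure, whereas existing robust estimators are less precise. We show that this trade-off can be avoided. For any pedigree with phased genotypes and known identity-by-descent sharing, we give a closed-form estimating equation for the effects of genotyped members. It is unbiased under any distribution of founder alleles and any founder-level confounding, yet it attains the information bound of the parametric random-mating model. We further show that the parental indirect effect is identified from two siblings and one first cousin, with no parental or grandparental genotypes, and that more distant cousins identify the effects of any number of earlier generations. Nuisance functions may be estimated by machine learning without rate conditions. Without phase, robustness has a strictly positive cost, which we compute exactly for sibling pairs.

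## 1. Introduction

The association between a genetic variant and a phenotype mixes the direct effect of the variant, the indirect effects of relatives who carry it, and confounding from population structure and assortative mating (Kong et al., 2018). Given the parents' genotypes, a child's genotype is randomized, so family data can isolate the direct effect. In adult cohorts, however, the genotyped relatives are mostly siblings and cousins, and the parental genotypes are missing.

Several methods address this missingness. Regression on sibling differences (Abecasis et al., 2000; Howe et al., 2022) is robust to confounding, but it discards the sibling average and cannot separate direct from sibling effects. Mendelian imputation (Hwang et al., 2020; Kong et al., 2020; Young et al., 2022) reconstructs the missing parents. With identity-by-descent (IBD) information it raises the effective sample size of sibling pairs by up to one third, but it assumes random mating and can be biased by population structure. Young et al. (2022) and Guan et al. (2025) proposed more robust variants, which stratify families by the parental alleles that have been observed and recover only part of the gain. An earlier literature constructs robust and locally efficient procedures by conditioning or projection over parental genotype configurations (Rabinowitz and Laird, 2000; Rabinowitz, 2002; Allen et al., 2005; Wang et al., 2011). To our knowledge, it has remained open whether a fully robust estimator can match the precision of imputation. Parental indirect effects pose a second difficulty. The coefficient of an imputed parental genotype absorbs confounding, and the extended-family design that addresses this relies on genotypes from the parental generation (Nivard et al., 2024).

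This article resolves both difficulties. First, we identify direct, sibling, parental and ancestral effects from a single genotyped generation, leaving the founder distribution and the confounding unrestricted. Second, we show that in every pedigree the efficient score of the random-mating model remains unbiased when that model fails. For effects of genotyped members, and for the parental effect in the cousin design, the parametric and semiparametric efficiency bounds therefore coincide. Third, we give a closed-form estimator that attains the common bound. Finally, we show that phase is essential to this equality. Our instruments follow the practice of centering by a known assignment law (Robins et al., 1992). Contrasts between alleles that siblings do and do not share have been used before, to test rare variants (Epstein et al., 2015; Lin and Zöllner, 2015) and to study participation (Benonisdottir and Kong, 2023). All proofs are in the Appendix.

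## 2. Preliminaries

### 2.1 Notation and data structure

We consider $K$ families with a common pedigree and one biallelic autosomal locus, and usually omit the family index. Let $X\in\{0,1\}^F$ be the alleles of the founders. The inheritance vector $S$ has one binary entry for each meiosis in the pedigree. It also has one entry for each genotyped person, which fixes the order in which that person's alleles are listed. The genotype $g(x)\in\{0,1,2\}$ of person $x$ is the sum of two founder alleles selected by $S$. Let $Y\in\mathbb R^n$ be the phenotypes and $C$ the baseline covariates. We write $\mathbf 1$ for a vector of ones and $\mathrm{Id}$ for the identity matrix.

Two alleles are IBD if they are copies of the same founder allele, and $I(x,y)$ is the number of alleles that $x$ and $y$ share IBD. With *phased data*, we observe the partition of the genotyped alleles into $L$ IBD classes, and the vector $V\in\{0,1\}^L$ of class values. Let $R$ be a function of $S$ that records this partition and anything else known about inheritance, such as parental origin. Then $V=DX$, where $D=D(S)$ is an $L\times F$ matrix whose rows are distinct unit vectors. In general $D$ is not observed. We set $W=(R,V)$, and the data for one family are $O=(C,W,Y)$.

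### 2.2 A motivating example: sibling pairs

Consider siblings 1 and 2 with genotypes $g_1,g_2$. Their IBD count $I=I(1,2)$ equals $0,1,2$ with probabilities $1/4,1/2,1/4$. The difference $g_1-g_2$ has mean zero given the parents, so it is a valid instrument. The question is how to use the sum.

With allele frequency $p$, the imputed sum of the parental genotypes is $4p+\sum_c(V_c-p)$. Under random mating, the residual of $g_1+g_2$ after regression on this sum is

$$
z_+=g_1+g_2-4p-\frac43\sum_{c=1}^L(V_c-p)=
\begin{cases}
-\frac13\sum_c(V_c-p), & I=0,\\
\frac13(2V_1-V_2-V_3), & I=1,\\
\frac23\sum_c(V_c-p), & I=2,
\end{cases}
\tag{1}
$$

where $V_1$ is the shared allele when $I=1$. Each parental allele appears once on average in $g_1+g_2$ and is observed with probability $3/4$. Hence $z_+$ has mean zero given the parents, whatever their alleles and whatever value of $p$ is used. The imputation estimator loses this property because least squares fits the coefficient $4/3$ from the data, and population structure shifts the fitted value. Fixing the coefficient at its Mendelian value removes the bias.

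## 3. Causal estimands, assumptions, and identification

An *exposure* is a vector $G_k=A_k(S)X\in\mathbb R^n$, where $A_k(S)$ is a known matrix whose row sums $\alpha_k=A_k(S)\mathbf 1$ do not depend on $S$. Any fixed linear combination of pedigree genotypes has this form. An exposure is *observed* if it is a function of $W$, and *latent* otherwise. With $G=(G_1,\dots,G_q)$, we study the additive structural model

$$Y=G\theta+U,\tag{2}$$

where $U$ is the phenotype that would occur if every exposure were set to zero.

The leading case has two siblings and a line of ancestors. Let $a_0$ be sibling 1 and let $a_l$ be a parent of $a_{l-1}$. Write $g^{(l)}$ for the summed genotype of the two parents of $a_{l-1}$. Then

$$Y_j=\delta g_j+\gamma g_{3-j}+\sum_{l=1}^m\eta_l\,g^{(l)}+U_j,\qquad j=1,2.\tag{3}$$

Here $\delta$ is the *direct effect*, $\gamma$ is the *sibling effect*, $\eta_1$ is the *parental effect* (genetic nurture), and $\eta_2,\eta_3,\dots$ are *ancestral effects*.

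**Assumption 1** (*Mendelian segregation*). $S$ is uniformly distributed and independent of $(X,C)$.

**Assumption 2** (*Exclusion*). $E(U\mid S,X,C)=E(U\mid X,C)$.

**Assumption 3** (*Sampling*). Families are independent and identically distributed, with $E\|U\|^2<\infty$.

Let $\mathcal P$ be the model defined by (2) and Assumptions 1–3. Neither the law of $(X,C)$ nor the function $E(U\mid X,C)$ is restricted. The model therefore allows stratification, admixture, inbreeding and assortative mating among founders, and any effect of founder genotypes. It rules out participation that depends on the meioses, and effects of non-founders who are omitted from $G$. Remarks 1 and 2 in the Appendix treat mate choice by a non-founder and linked causal loci.

If the parents are founders, $\eta_1$ cannot be distinguished from $E(U\mid X,C)$. We therefore extend the pedigree. Let $c_0$ be sibling 2, and for $l\ge1$ let $c_l$ be an $l$th cousin, descended in $l$ generations from a full sibling of $a_l$. The oldest couple and everyone who marries into these lines are founders. Put $Y^\circ=Y_1-\delta g_1-\gamma g_2$.

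**Theorem 1.** *Suppose that (3) and Assumptions 1–3 hold, and that a parent of the siblings is heterozygous with positive probability.*

*(i) With $I=I(1,2)$,*

$$\delta-\gamma=\frac{E\{(g_1-g_2)(Y_1-Y_2)\}}{E(g_1-g_2)^2},\qquad
\delta+\gamma=\frac{E\{(I-1)(g_1+g_2)(Y_1+Y_2)\}}{E\{(I-1)(g_1+g_2)^2\}}.$$

*(ii) Let $m=1$, let the pedigree consist of the siblings, the first cousin $c_1$, their parents and the shared grandparents, and let a shared grandparent be heterozygous with positive probability. Then*

$$\eta_1=\frac{E(\zeta Y^\circ)}{2E(\zeta g_1)},\qquad \zeta=\Big\{I(c_0,c_1)-\frac14\Big\}g(c_1).$$

*(iii) For any $m$, let the pedigree contain $c_0,\dots,c_{m+1}$, and let each of $a_2,\dots,a_{m+1}$ be heterozygous with positive probability. Then, for $l=1,\dots,m$,*

$$\sum_{i=1}^l2^i\eta_i=\frac{E(\zeta_lY^\circ)}{E(\zeta_lg_1)},\qquad
\zeta_l=\{I(c_{l-1},c_{l+1})-I(c_l,c_{l+1})\}\,g(c_{l+1}).$$

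*All denominators are positive, so $\delta,\gamma,\eta_1,\dots,\eta_m$ are identified.*

Theorem 1 uses only the siblings' phenotypes, unphased genotypes from one generation, and pairwise IBD counts. In part (ii), IBD sharing between sibling 2 and the cousin reveals which grandparental allele reached the ungenotyped parent. The parent's own meioses then serve as the experiment.

## 4. Semiparametric efficient estimation

### 4.1 The random-mating working model

Imputation rests on a working model in which, given $C$, the founder alleles are independent Bernoulli$\{p(C)\}$ variables. We pair it with the outcome model

$$Y\mid S,X,C\sim N\big[\mu(C)+G\theta+\Gamma\{X-p(C)\mathbf 1\}+p(C)b,\ \Sigma(C)\big].\tag{4}$$

The unknown parameters are $\theta$, $\Gamma\in\mathbb R^{n\times F}$ and $b\in\mathbb R^n$. We treat $p$, $\mu$ and $\Sigma$ as known, which can only favor this model. We take $\mu$ bounded and the eigenvalues of $\Sigma$ bounded away from zero and infinity, and write $v=p(1-p)$. The working model is a parametric submodel of $\mathcal P$.

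A *reference law* is a member of (4) with $\Gamma=0$, $b=0$ and zero coefficients on latent exposures. We compare efficiency at these laws. They are the relevant ones for single variants, which explain a very small share of phenotypic variance.

Define

$$\Pi=E(D\mid R),\qquad \bar A_k=E(A_kD^T\mid R).$$

Row $c$ of $\Pi$ is the distribution of the founder origin of class $c$. In the working model, $p\mathbf 1+\Pi^T(V-p\mathbf 1)$ and $p\alpha_k+\bar A_k(V-p\mathbf 1)$ are the imputed values of $X$ and $G_k$.

### 4.2 The efficient influence function

Let $B_k$ be a constant $n\times F$ matrix that minimizes $E\|\bar A_k-B_k\Pi^T\|^2$ in Frobenius norm, and set

$$H_k=\bar A_k-B_k\Pi^T,\qquad Z_k(p)=H_k(V-p\mathbf 1),\qquad Z=(Z_1,\dots,Z_q).\tag{5}$$

The matrices $H_k$ depend only on $R$ and on Mendel's law, so they are computed once for each pedigree.

**Proposition 1.** *Under Assumption 1, $E\{Z_k(p)\mid X,C\}=0$ for every $p$ and every founder distribution. For $n$ siblings whose parents are ungenotyped founders, the instrument for $g=(g_1,\dots,g_n)^T$ has entries*

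$$z_j=g_j-2p-\frac{2^{n-1}}{2^n-1}\sum_{c=1}^L(V_c-p),$$

*and $E(zg^T\mid X,C)=\lambda Q_n$. Here $4\lambda$ is the number of heterozygous parents and $Q_n=\mathrm{Id}-\mathbf 1\mathbf 1^T/(2^n-1)$.*

Thus an instrument built to be uncorrelated with linear functions of the founder alleles is uncorrelated with all functions of them. For a latent exposure, we also need to estimate its covariance with the instruments.

**Assumption 4** (*Estimable first stage*). For all $k,l$ there is an $n\times n$ statistic $\Lambda_{kl}(W;p)$, affine in $p$, such that $E\{\Lambda_{kl}(W;p)\mid X\}=E\{G_lZ_k(p)^T\mid X\}$ for all $X$ and $p$.

For an observed exposure we always take $\Lambda_{kl}=G_lZ_k^T$, so the assumption is automatic when all exposures are observed. Otherwise it is a finite linear system determined by the design. For functions $\nu=(p,\mu,\Omega)$ of $C$, with $\Omega$ a symmetric matrix, define

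$$\psi(O;\theta,\nu)=Z(p)^T\Omega(Y-\mu)-N\theta,\qquad N_{kl}=\operatorname{tr}(\Omega\Lambda_{kl}).\tag{6}$$

**Theorem 2.** *Consider any pedigree and any $R$.*

*(i) At a reference law, the efficient score for $\theta$ in the working model is $Z^T\Sigma^{-1}\varepsilon$, where $\varepsilon=Y-\mu(C)-G\theta$. The efficient information $J$ has entries*

$$J_{kl}=E\big[v(C)\operatorname{tr}\{H_k^T\Sigma(C)^{-1}H_l\}\big].$$

*(ii) Under Assumption 4, $E\psi(O;\theta,\nu)=0$ at every law in $\mathcal P$, for all bounded $p,\Omega$ and square-integrable $\mu$.*

*(iii) Under Assumption 4, if $J$ is nonsingular, then $J^{-1}Z^T\Sigma^{-1}\varepsilon$ is the efficient influence function in $\mathcal P$ at the reference law. The efficiency bound is $J^{-1}$ in both models.*

Theorem 2 shows that knowledge of random mating, of the allele frequency and of the linearity of confounding does not lower the efficiency bound. If $J$ is singular, some contrast of $\theta$ has zero information even in the working model. The bound is explicit in two designs.

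**Corollary 1.** *Suppose that there are no covariates and that $\Sigma=\sigma^2\{(1-r)\mathrm{Id}+r\mathbf 1\mathbf 1^T\}$.*

*(i) For $n\ge2$ siblings with ungenotyped parents and $\theta=\delta$,*

$$J=\frac v{\sigma^2}\left\{\frac{n-1}{1-r}+\frac{1-n/(2^n-1)}{1+(n-1)r}\right\}.$$

*(ii) In the design of Theorem 1(ii), let $\theta=(\delta,\gamma,\eta_1)$, and let $R$ record the IBD partition and which allele of each person comes from the shared grandparents. Then Assumption 4 holds, $J$ is nonsingular, and the bound for $\eta_1$ is $(222/65)\sigma^2(1+r)/v$. If both shared grandparents and both parents of the siblings are also genotyped, the bound is $(3/4)\sigma^2(1+r)/v$.*

The first term in part (i) is the information in sibling differences. For $n=2$, the ratio of $J$ to that term is $1+(1-r)/\{3(1+r)\}$. This is the gain that Young et al. (2022) obtained for imputation under random mating.

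### 4.3 Estimation with data-adaptive nuisance functions

We use cross-fitting (Chernozhukov et al., 2018). Split the families into a fixed number of folds of equal size, and for each family compute $\hat\nu=(\hat p,\hat\mu,\hat\Omega)$ from the other folds. The natural targets are the allele frequency, mean of $U$ and precision matrix of $U$, each given $C$. Solving the sample version of (6) gives

$$\hat\theta=\Big(\sum_{i=1}^K\hat N_i\Big)^{-1}\sum_{i=1}^K\hat Z_i^T\hat\Omega_i(Y_i-\hat\mu_i).\tag{7}$$

**Theorem 3.** *Suppose that Assumptions 1–4 hold, that $\hat p\in[0,1]$, and that $\hat\Omega$ is uniformly bounded. Suppose that $\|\hat\nu-\nu^*\|_{L_2(P)}\to0$ in probability for some square-integrable $\nu^*$, and that $M=E\,N(\nu^*)$ is nonsingular. Then*

$$\sqrt K(\hat\theta-\theta)\ \xrightarrow{d}\ N\big\{0,\ M^{-1}E(\psi\psi^T)M^{-T}\big\},\qquad \psi=\psi(O;\theta,\nu^*),$$

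*and the plug-in sandwich variance is consistent. At a reference law with $\nu^*=(p,\mu,\Sigma^{-1})$, the variance is $J^{-1}$. For sibships of size $n\ge2$ with $\theta=\delta$ or $(\delta,\gamma)$, $M$ is nonsingular whenever $\Omega^*$ is positive definite and a parent is heterozygous with positive probability.*

In larger sibships, $\gamma$ is the coefficient of the mean genotype of the other siblings. None of the three nuisance functions has to be estimated consistently for valid inference, and efficiency requires no rate of convergence.

### 4.4 Sibling pairs without phase

Without phase, a sibling pair provides only $W^\circ=(I,g_1,g_2)$. The only loss occurs when $I=1$ and both siblings are heterozygous, because the shared allele is then unknown. In the setting of Corollary 1(i) with $n=2$, we write an information as

$$\frac{v}{\sigma^2(1-r)}\Big(1+\phi\,\frac{1-r}{1+r}\Big),\tag{8}$$

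so that $\phi=0$ for sibling differences and $\phi=1/3$ with phase.

**Theorem 4.** *With data $(W^\circ,Y)$ and $0<p<1$, the efficient information for $\delta$ at a reference law has the form (8), with*

$$\phi=\frac{2-3v}{6-v}\ \text{ in the working model},\qquad
\phi=\frac{42+131v}{63(2+15v)}\ \text{ in }\mathcal P.$$

*The second value is strictly smaller than the first.*

The equality of bounds in Theorem 2 is therefore a consequence of phased data, and fails without it.

## 5. Numerical comparisons

Table 1 evaluates $\phi$ for sibling pairs. Its entries are exact asymptotic values, rounded to three decimals. The second row is the best possible gain for instruments that have mean zero within each IBD state (Appendix A.6). The proposed estimator doubles this gain by also comparing families across IBD states.

**Table 1.** The gain $\phi$ in (8). When $r=0$, it is the proportional increase in effective sample size over sibling differences.

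| Method | Valid throughout $\mathcal P$ | $p=0.05$ | $p=0.2$ | $p=0.5$ |
|---|---|---|---|---|
| Sibling differences | yes | 0 | 0 | 0 |
| Best within IBD states, phased | yes | 0.167 | 0.167 | 0.167 |
| Working-model bound, phased | no | 0.333 | 0.333 | 0.333 |
| Estimator (7), phased | yes | 0.333 | 0.333 | 0.333 |
| Working-model bound, unphased | no | 0.312 | 0.260 | 0.217 |
| Bound in $\mathcal P$, unphased | yes | 0.282 | 0.227 | 0.206 |

With three and four siblings and $r=0$, Corollary 1(i) gives gains of $2/7$ and $11/45$. For the parental effect, Corollary 1(ii) shows that one first cousin supplies $65/296$, or about 22%, of the information obtained by genotyping both parents and both shared grandparents.

## 6. Discussion

Our estimating equations are unbiased throughout $\mathcal P$, but the efficiency statements are local to the reference laws. Under strong unmeasured structure, other instruments may be more precise, and the projection methods of Rabinowitz (2002) and Wang et al. (2011) apply. The bounds also treat each pedigree type separately. A person without genotyped relatives has $Z=0$, so methods that borrow from such people, such as the unified estimator of Guan et al. (2025), need assumptions beyond ours.

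We have taken IBD sharing and phase to be measured without error. Comparisons across IBD states also require that participation does not depend on the meioses at the locus, which can fail for variants that influence participation (Benonisdottir and Kong, 2023). They rely on additivity between siblings as well. Sensitivity analyses for these conditions would be useful.

## Appendix

### A.1 Proof of Theorem 1

*(i)* Let $\mathcal F$ contain $X$, $C$ and all meioses except the four that produce the siblings. Let $\Delta,\Delta'$ be the differences between the two alleles of each parent, and put $\lambda=(\Delta^2+\Delta'^2)/4$. Given $\mathcal F$, there are independent variables $s_j,s_j'$, uniform on $\{\pm1/2\}$, such that

$$g_j=\tfrac12g^{(1)}+\Delta s_j+\Delta's_j',\qquad I-1=2(s_1s_2+s_1's_2').$$

Both $g_1-g_2$ and $(I-1)(g_1+g_2)$ have mean zero given $\mathcal F$. They are therefore orthogonal to each $g^{(l)}$ and, by Assumption 2, to $U$. Moreover,

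$$E\{(g_1-g_2)^2\mid\mathcal F\}=2\lambda,\qquad E\{(I-1)(g_1+g_2)^2\mid\mathcal F\}=\lambda.$$

Taking the difference and the sum of the two equations in (3) proves the claim.

*(ii)* Condition on $X$, $C$ and the two meioses producing $a_1$. Let $y,y'$ be the alleles of $a_1$, and let $\bar y,\bar y'$ be the other two grandparental alleles. The cousin receives each of these four with probability $1/4$. Sibling 2 receives each of $y,y'$ with probability $1/2$. The cousin's other allele is independent of $I(c_0,c_1)$, which has mean $1/4$. The conditional mean of $\zeta$ is therefore

$$\frac{y+y'}8-\frac{y+y'+\bar y+\bar y'}{16}=\frac{g(a_1)-E\{g(a_1)\mid X\}}8 .$$

Hence $E(\zeta\mid X,C)=0$ and $E(\zeta U_1)=0$. The spouse of $a_1$ is a founder, so $E(\zeta g^{(1)}\mid X)=\lambda_2/8$. Here $\lambda_2=\operatorname{var}\{g(a_1)\mid X\}$ is one quarter of the number of heterozygous shared grandparents.

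The variable $\zeta$ does not involve the meioses producing sibling 1, and averaging $g_1$ over those meioses gives $g^{(1)}/2$. Thus

$$E(\zeta g_1\mid X)=\tfrac12E(\zeta g^{(1)}\mid X)=\lambda_2/16.\tag{A1}$$

The claim follows from $Y^\circ=\eta_1g^{(1)}+U_1$.

*(iii)* Let $\mathcal F_l$ contain $X$, $C$ and all meioses except those producing descendants of $a_{l+1}$. Let $\mathcal E\in\mathcal F_l$ be the event that $c_{l+1}$ shares an allele IBD with $a_{l+1}$. On $\mathcal E$, call this allele $y$ and the other allele of $a_{l+1}$ $y'$. Off $\mathcal E$ we have $\zeta_l=0$.

Both $c_{l-1}$ and $c_l$ lie $l+1$ generations below $a_{l+1}$, so each receives $y$ with conditional probability $2^{-(l+1)}$. Hence $E(\zeta_l\mid\mathcal F_l)=0$, and $\zeta_l$ is orthogonal to $U_1$ and to $g^{(i)}$ for $i>l$.

For $i\le l$, $\zeta_l$ does not involve the meioses producing $a_{i-1}$, and the spouse of $a_i$ is a founder. Therefore

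$$E\{\zeta_lg(a_{i-1})\}=\tfrac12E(\zeta_lg^{(i)})=\tfrac12E\{\zeta_lg(a_i)\}.$$

By induction, $E(\zeta_lg^{(i)})=2^iE(\zeta_lg_1)$ for $i\le l$. This gives the stated identity once the denominator is shown to be positive.

If $c_{l-1}$ receives $y$, then $a_l$ carries it. Transmission to $c_l$ is conditionally independent of $g(a_l)$. Thus

$$E\{\zeta_lg(a_l)\mid\mathcal F_l\}=1_{\mathcal E}\,2^{-(l+2)}g(c_{l+1})(y-y').$$

Given $X$ and the meioses producing $a_{l+1}$ and its ancestors, each of the two alleles of $a_{l+1}$ is shared with $c_{l+1}$ with probability $2^{-(l+2)}$. The other allele of $c_{l+1}$ is independent of this sharing. It cancels when the two cases are added, leaving $y(y-y')+y'(y'-y)=(y-y')^2$. Hence

$$2^lE(\zeta_lg_1)=E\{\zeta_lg(a_l)\}=4^{-(l+2)}\Pr(a_{l+1}\text{ is heterozygous})>0.\qquad\square$$

**Remark 1** (*Mate choice*). The formula in (ii) also allows the spouse's alleles to depend on $g(a_1)$, provided its denominator is nonzero. Let $\mathcal B$ contain $C$, the shared grandparents' alleles, and the cousin's alleles with their origins. Suppose that, given $\mathcal B$, the meioses producing $a_1$ are fair and independent, and $U_1$ is mean independent of them. Suppose the same of the siblings' meioses, given $\mathcal B$, the meioses producing $a_1$ and the spouse's alleles.

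Averaging $\zeta$ over the siblings' meioses gives $\{I(a_1,c_1)/2-1/4\}g(c_1)$. This does not involve the spouse and has mean zero given $\mathcal B$, so $E(\zeta U_1)=0$. The first equality in (A1) is unchanged. In this case $\eta_1$ includes any effect of the parent's genotype that operates through the choice of mate.

### A.2 Proof of Proposition 1

The normal equations for $B_k$ are $E(H_k\Pi)=0$, and they determine $H_k$. Since $D\mathbf 1=\mathbf 1$, we have $V-p\mathbf 1=D(X-p\mathbf 1)$. By Assumption 1,

$$E\{Z_k(p)\mid X,C\}=E(H_kD)(X-p\mathbf 1)=E(H_k\Pi)(X-p\mathbf 1)=0.$$

For a sibship, let $T_{jf}$ indicate that sibling $j$ receives founder allele $f$. Put $d_f=\max_jT_{jf}$ and $\kappa=2^{n-1}/(2^n-1)$. Take $B=\kappa\mathbf 1\mathbf 1^T$. Since $\Pi\mathbf 1=\mathbf 1$, we get $(HD)_{jf}=T_{jf}-\kappa d_f$, whose mean is $1/2-\kappa(1-2^{-n})=0$. The normal equations hold, and

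$$z_j=\sum_f(X_f-p)(T_{jf}-\kappa d_f).$$

Let $f,f'$ be the two alleles of one parent and put $s_l=T_{lf}-1/2$. Then $E(T_{jf}s_l)=1(j=l)/4$ and $E(d_fs_l)=2^{-n-1}$. The signs reverse for $f'$, and the other parent's alleles contribute nothing. Hence

$$E(z_js_l\mid X,C)=(X_f-X_{f'})(Q_n)_{jl}/4.\tag{A2}$$

Finally, $g_l-E(g_l\mid X)$ is the sum of $(X_f-X_{f'})s_l$ over the two parents. $\square$

**Remark 2** (*Linked loci*). Additive direct effects at linked loci add a term $\beta s_l$ for each parent to the conditional mean of $Y_l$, where $\beta$ depends on that parent's haplotypes. With genotyped parents, the instrument $g-E(g\mid X)$ satisfies (A2) with $\mathrm{Id}$ in place of $Q_n$. For $\theta=\delta$ and constant $\Omega$, the factor $\operatorname{tr}(\Omega Q_n)$ cancels from the limit of (7). The estimator therefore has the same limit as the one based on genotyped parents.

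### A.3 Proof of Theorem 2

*(i)* Write $\tilde X=X-p(C)\mathbf 1$ and $\tilde V=D\tilde X$. At a reference law, given $(S,C)$, the entries of $V$ are independent Bernoulli$\{p(C)\}$ variables and are independent of the unobserved founder alleles. So the law of $S$ given $(W,C)$ is its law given $R$, and $E(\tilde X\mid S,V,C)=D^T\tilde V$. It follows that

$$E(\tilde X\mid W,C)=\Pi^T\tilde V,\qquad E(G_k\mid W,C)=p\alpha_k+\bar A_k\tilde V.$$

The residual $\varepsilon$ is observed, because latent exposures have zero coefficients. It is independent of $(S,X)$ given $C$.

Model (4) is differentiable in quadratic mean, and observed-data scores are conditional expectations of complete-data scores (van der Vaart, 1998, Section 25.5). The score for $\theta_k$ is thus $(p\alpha_k+\bar A_k\tilde V)^T\Sigma^{-1}\varepsilon$. The nuisance score in direction $(\Gamma,b)$ is $(\Gamma\Pi^T\tilde V+pb)^T\Sigma^{-1}\varepsilon$.

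Subtracting the nuisance score in direction $(B_k,\alpha_k)$ from the score for $\theta_k$ leaves $Z_k^T\Sigma^{-1}\varepsilon$. Its covariance with any nuisance score is

$$E\{Z_k^T\Sigma^{-1}(\Gamma\Pi^T\tilde V+pb)\}=E\{Z_k^T\Sigma^{-1}(\Gamma\tilde X+pb)\}=0,$$

by Proposition 1. It is therefore the efficient score. The formula for $J$ follows from $E(\tilde V\tilde V^T\mid R,C)=v(C)\mathrm{Id}$. The same orthogonality gives $E(Z^T\Sigma^{-1}G)=J$.

*(ii)* By (2),

$$\psi=Z^T\Omega(U-\mu)+(Z^T\Omega G-N)\theta.$$

Given $(X,C)$, the first term has mean zero by Assumption 2 and Proposition 1. The second has mean zero by Assumptions 1 and 4.

*(iii)* Fix $\nu=(p,\mu,\Sigma^{-1})$ at the reference law, where $\psi=Z^T\Sigma^{-1}\varepsilon$ and $EN=J$. As usual, consider paths $P_t$ in $\mathcal P$ through this law that are differentiable in quadratic mean, with score $\ell$, and along which $E_t\|Y\|^2$ is bounded. By (ii),

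$$E_t\psi(O;\theta,\nu)=(E_tN)(\theta_t-\theta).$$

Along such a path, the mean of a fixed statistic with bounded second moment has derivative equal to its covariance with the score. Since $N$ is bounded, $E_tN\to J$. Thus $(\theta_t-\theta)/t\to J^{-1}E(\psi\ell)$, and $J^{-1}\psi$ is a gradient.

By (i), its components are linear combinations of scores of a submodel of $\mathcal P$. It lies in the tangent space and is therefore the efficient influence function. Its variance is $J^{-1}$. $\square$

### A.4 Proof of Corollary 1

*(i)* We have $E\lambda=v$, so Proposition 1 gives $J=E(z^T\Sigma^{-1}g)=v\operatorname{tr}(\Sigma^{-1}Q_n)$. On the orthogonal complement of $\mathbf 1$, $Q_n$ has eigenvalue 1 and $\Sigma$ has eigenvalue $\sigma^2(1-r)$. On $\mathbf 1$, their eigenvalues are $1-n/(2^n-1)$ and $\sigma^2\{1+(n-1)r\}$.

*(ii)* Each class comes from one of three sides: the shared grandparents, the spouse of $a_1$, or the cousin's other parent. Given $R$, a class is equally likely to be any founder allele on its side. The regression in (5) therefore centers the class weights within each side.

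Give each class the weight vector $(t_1,t_2,t_3)$ of expected numbers of copies, given $R$, in sibling 1, sibling 2 and their two parents. The expected numbers of classes with each weight are as follows.

| Side | $(1,1,1)$ | $(1,0,1)$ | $(0,1,1)$ | $(0,0,1/3)$ | $(0,0,0)$ |
|---|---|---|---|---|---|
| Shared grandparents | $1/2$ | $1/2$ | $1/2$ | $3/8$ | $1/4$ |
| Spouse of $a_1$ | $1/2$ | $1/2$ | $1/2$ | $0$ | $0$ |

The last two columns are the cousin's allele when it is IBD with neither sibling. If the siblings share their allele from $a_1$, this has conditional probability $3/4$, and the cousin's allele is then the other allele of $a_1$ with probability $1/3$. If they do not, it has conditional probability $1/2$, and $a_1$ does not carry it. The third side has weight zero.

Let $z_1,z_2,z_3$ be the resulting instruments for $g_1,g_2,g^{(1)}$, and write $E(z_az_b)=v\,m_{ab}$. Adding the centered sums of products from the two rows gives

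$$m_{11}=m_{22}=\tfrac9{17}+\tfrac13=\tfrac{44}{51},\qquad m_{12}=\tfrac1{34}-\tfrac16=-\tfrac7{51},$$

$$m_{13}=m_{23}=\tfrac4{17},\qquad m_{33}=\tfrac{61}{204}.$$

The contrast $Y_1-Y_2$ carries information $v/\{\sigma^2(1-r)\}$ about $\delta-\gamma$. The sum $Y_1+Y_2$ carries, about $(\delta+\gamma,\eta_1)$, the information

$$\frac v{\sigma^2(1+r)}\begin{pmatrix}m_{11}+m_{12}&2m_{13}\\2m_{13}&2m_{33}\end{pmatrix}
=\frac v{\sigma^2(1+r)}\begin{pmatrix}37/51&8/17\\8/17&61/102\end{pmatrix}.$$

The Schur complement for $\eta_1$ in the last matrix is $65/222$, so $J$ is nonsingular and the first bound follows.

With the grandparents and parents genotyped, the instruments are $G-E(G\mid X)$. Then $(m_{11},m_{12},m_{13},m_{33})=(5/4,1/4,1/2,1)$, and the Schur complement is $4/3$.

It remains to verify Assumption 4 for the latent exposure. Condition on $X$ and the meioses producing $a_1$. The spouse's side contributes mean zero to $z_a$. On the shared side, the expected centered weight on the two alleles of $a_1$ totals $m_{a3}$. It is split equally between them by symmetry. The other two grandparental alleles share the weight $-m_{a3}$ equally.

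The conditional mean of $z_a$ is therefore $m_{a3}[g(a_1)-E\{g(a_1)\mid X\}]$. By (A1),

$$E(g^{(1)}z_a\mid X)=m_{a3}\lambda_2=E(16\,m_{a3}\,\zeta g_1\mid X).$$

The observed statistics $16\,m_{a3}\zeta g_1$ supply the required entries of $\Lambda_{kl}$. $\square$

### A.5 Proof of Theorem 3

From (7),

$$\hat\theta-\theta=\Big(K^{-1}\sum_i\hat N_i\Big)^{-1}K^{-1}\sum_i\psi(O_i;\theta,\hat\nu).$$

Fix a fold and condition on the others. By Theorem 2(ii), the differences $\psi(O_i;\theta,\hat\nu)-\psi(O_i;\theta,\nu^*)$ are independent with mean exactly zero. Since $Z$ and $\Lambda_{kl}$ are bounded and affine in $p$, each difference is at most a constant times

$$\big(|\hat p-p^*|+\|\hat\Omega-\Omega^*\|\big)\big(1+\|Y-\mu^*\|\big)+\|\hat\mu-\mu^*\|.$$

The first factor is bounded and tends to zero in $L_2$, and the second is square-integrable. By truncating the second factor, the conditional second moment of the difference tends to zero in probability. Chebyshev's inequality then shows that replacing $\hat\nu$ by $\nu^*$ changes the average of $\psi$ by $o_p(K^{-1/2})$.

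The same bounds give $K^{-1}\sum_i\hat N_i\to M$ and consistency of the empirical second moment of $\psi$. The central limit theorem gives the limit law. At a reference law with the true nuisance functions, $M=E(\psi\psi^T)=J$.

For a sibship, $G_k=P_kg$ and $Z_k=P_kz$, where $P_1=\mathrm{Id}$ and $P_2=(\mathbf 1\mathbf 1^T-\mathrm{Id})/(n-1)$. For $u\ne0$, the matrix $P_u=\sum_ku_kP_k$ is nonzero. Proposition 1 gives

$$u^TMu=E\{\lambda\operatorname{tr}(P_u^T\Omega^*P_uQ_n)\}>0,$$

because $Q_n$ is positive definite for $n\ge2$. $\square$

### A.6 Proof of Theorem 4

Let $\mathcal M$ be either the affine functions of $X$ or all functions of $X$. Consider the Gaussian model with mean $\mu+\delta g+m(X)$, where each coordinate of $m$ lies in $\mathcal M$. As in A.3, its efficient score is $(z^\circ)^T\Sigma^{-1}\varepsilon$, where $z_j^\circ$ is the $L_2$ projection of $g_j$ onto

$$\mathcal N^\circ=\{h(W^\circ):E\{h\,m(X)\}=0\text{ for all }m\in\mathcal M\}.$$

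The affine choice is the working model. For the unrestricted choice, $E(z^\circ\mid X)=0$. The argument for Theorem 2(iii) then shows that this score is also efficient in $\mathcal P$.

Since $g_1-g_2\in\mathcal N^\circ$ and $E(g_1-g_2)^2=2v$, the information has the form (8) with $\phi=\|z_1^\circ+z_2^\circ\|^2/(2v)$.

*Reduction to phased data.* Let $W$ add to $W^\circ$ the value of the shared allele when $I=1$, and define $\mathcal N$ from $W$ in the same way. For both choices of $\mathcal M$, the projection of $g_1+g_2$ onto $\mathcal N$ is $z_+$ in (1). Indeed, $E(z_+\mid X)=0$, and $g_1+g_2-z_+$ is the conditional mean given $W$ of an affine function of $X$. From (1), $\|z_+\|^2=2v/3$.

The data $W^\circ$ merge just two outcomes of $W$. These are $\mathcal A_1=\{I=1,V=(1,0,0)\}$ and $\mathcal A_2=\{I=1,V=(0,1,1)\}$, with probabilities $v(1-p)/2$ and $vp/2$. Put

$$\xi=\frac{1_{\mathcal A_1}}{\Pr(\mathcal A_1)}-\frac{1_{\mathcal A_2}}{\Pr(\mathcal A_2)}.$$

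Then $\langle\xi,h\rangle=h(\mathcal A_1)-h(\mathcal A_2)$, so $\mathcal N^\circ=\mathcal N\cap\xi^\perp$. Also $\|\xi\|^2=2/v^2$ and $\langle\xi,z_+\rangle=4/3$. If $\xi_{\mathcal N}$ is the projection of $\xi$ onto $\mathcal N$, it follows that

$$\phi=\frac13-\frac{8}{9v\,\|\xi_{\mathcal N}\|^2}.\tag{A3}$$

*Computing the projection.* The orthogonal complement of $\mathcal N$ is $\{E(m(X)\mid W):m\in\mathcal M\}$. The joint law of $(X,W)$ is invariant under swapping the two parents, or the two alleles of a parent. We may therefore restrict to invariant $m$.

Put $\chi_f=(X_f-p)/\sqrt v$, with $f=1,2$ belonging to one parent and $f=3,4$ to the other. The invariant functions are spanned by the elementary symmetric polynomials $e_0,\dots,e_4$ in $\chi$, together with $e_*=\chi_1\chi_2+\chi_3\chi_4$.

The conditional mean $\bar e_d$ of $e_d$ given $W$ is the same polynomial in the distinct observed alleles. The conditional mean $\bar e_*$ depends on the IBD state:

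- when $I=2$, it is zero;
- when $I=1$, it is the product of the two standardized unshared alleles;
- when $I=0$, it is half the product of the two siblings' sums of standardized alleles.

Terms of different degree are orthogonal. Averaging over $I$, and evaluating at $\mathcal A_1$ and $\mathcal A_2$, gives the following values.

| Function $h$ | $\bar e_1$ | $\bar e_2$ | $\bar e_*$ | $\bar e_3$ |
|---|---|---|---|---|
| $\lVert h\rVert^2$ | $3$ | $13/4$ | $3/4$ | $3/2$ |
| $\langle\xi,h\rangle$ | $-v^{-1/2}$ | $(2p-1)/v$ | $(2p-1)/v$ | $v^{-1/2}$ |

In addition, $\langle\bar e_2,\bar e_*\rangle=1$, and $\xi$ is orthogonal to $\bar e_0$ and $\bar e_4$. Using $(2p-1)^2=1-4v$, the squared projections of $\xi$ onto degrees one, two and three are

$$\frac1{3v},\qquad \frac{32(1-4v)}{23v^2},\qquad \frac2{3v}.$$

For affine $\mathcal M$ we subtract only the first from $2/v^2$, which gives $\|\xi_{\mathcal N}\|^2=(6-v)/(3v^2)$. For unrestricted $\mathcal M$ we subtract all three, which gives the strictly smaller value $7(2+15v)/(23v^2)$. Substitution into (A3) proves the theorem. $\square$

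*The second row of Table 1.* Consider instruments with mean zero given $(X,I)$. On $\{I=0\}$ and on $\{I=2\}$, $z_+$ is the conditional mean given $W$ of an affine function of $X$, so it is orthogonal to all such instruments. The remaining piece, $1(I=1)(2V_1-V_2-V_3)/3$, is itself such an instrument. It is therefore the projection of $g_1+g_2$ onto this class. Its squared norm is $v/3$, which gives $\phi=1/6$.
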